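# A linear iteration for singular elliptic equations in nondivergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and regularity theorem of Kałamajska, Peša and Rutkowski for $-\sum a_{ij}\partial_{ij}u=fu^{-\gamma}$ with $0\le f\in L^1$ and zero boundary values. The solution is the limit of one increasing sequence of solutions of linear problems. The only elliptic theory used is linear $W^{2,p}$ solvability and the maximum principle, and the smallness assumption on $\operatorname{div}A$ is not needed. We also give a short proof of their uniqueness theorem, find the optimal Sobolev exponent for $\gamma>1$, and correct one endpoint of their statement in dimension two.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_\varepsilon=\{x\in\Omega:\delta(x)<\varepsilon\}$. Let $A=(a_{ij})$ be symmetric and Lipschitz on $\overline\Omega$, with $A\ge\alpha I$ for some $\alpha>0$. Write $b=\operatorname{div}A\in L^\infty$ and
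$$Pu=\sum_{i,j}a_{ij}\partial_{ij}u=\operatorname{div}(A\nabla u)-b\cdot\nabla u .$$
Given $\gamma>0$ and $0\le f\in L^1(\Omega)$ with $f\not\equiv0$, we study
$$-Pu=fu^{-\gamma}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

We use the notions of solution of [6]. A solution is a function $u\in L^1(\Omega)$ with $u>0$ a.e., $fu^{-\gamma}\in L^1_{loc}$, and
$$\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\Omega_\varepsilon}u=0, \tag{2}$$
which satisfies the equation in one of two senses. It is a *weak solution* if $u\in W^{1,1}_{loc}$ and
$$B(u,\phi):=\int_\Omega A\nabla u\cdot\nabla\phi+(b\cdot\nabla u)\phi=\int_\Omega fu^{-\gamma}\phi\qquad\text{for all }\phi\in C_c^\infty(\Omega).$$
When $A\in C^{1,1}(\overline\Omega)$, it is a *distributional solution* if $-\int uP^*\phi=\int fu^{-\gamma}\phi$ for the same $\phi$, where
$$P^*\phi=P\phi+2b\cdot\nabla\phi+(\operatorname{div}b)\phi .$$
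For such $A$, every weak solution is distributional.

### Results

**Theorem 1.** *Problem (1) has a weak solution $u$ such that $u\ge c\delta$ for some $c>0$ and $u^{(\gamma+1)/2}\in H^1_0(\Omega)$. Moreover:*

- **(a)** *If $\gamma\ge1$, then $u\in H^1_{loc}(\Omega)$.*
- **(b)** *If $1<\gamma<2$, then $u\in W^{1,q}_0(\Omega)$ for $1\le q<2/\gamma$.*
- **(c)** *If $\gamma=1$, then $u\in H^1_0(\Omega)$.*
- **(d)** *If $\gamma<1$, then $u\in W^{1,q}_0(\Omega)$ for $q=\frac{d(1+\gamma)}{d-1+\gamma}$ when $d\ge3$, and for every $1\le q<2$ when $d=2$.*

**Theorem 2.** *If $A\in C^{1,1}(\overline\Omega)$, then (1) has at most one distributional solution.*

**Theorem 3.**

- **(i)** *For every $\gamma>1$, the solution in Theorem 1 belongs to $W^{1,q}_0(\Omega)$ for $1\le q<1+1/\gamma$.*
- **(ii)** *For every $\gamma>1$ and $d\ge2$, this can fail for $q=1+1/\gamma$, even for the Laplacian in a ball.*
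- **(iii)** *For every $\gamma<1$ there is an $f$ for which the unique solution for the Laplacian in the unit disc is not in $H^1$.*

### Previous work

The classical theory of (1) is due to Crandall, Rabinowitz and Tartar [3], among others. For divergence form operators and $f\in L^1$, Boccardo and Orsina [2] proved existence, and Oliva and Petitta [9] proved uniqueness under condition (2). Klimsiak [7] treated operators given by symmetric Dirichlet forms. These $L^1$ results do not include the drift $b\cdot\nabla u$, which can make $B$ noncoercive.

For the operator $P$ with $L^1$ data, the best results known to me are those of Kałamajska, Peša and Rutkowski [6], and I know of no other proof of them. Their main theorem [6, Theorem 1.1] is Theorem 1 under the additional assumptions that $A\in C^1(\overline\Omega)$ and
$$\Big(\frac{\gamma+1}{\gamma}\Big)^2\|b\|_\infty\,\alpha^{-1}C_\Omega<1,$$
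where $C_\Omega$ is the $L^1$ Poincaré constant. Their Theorem 1.2 is Theorem 2 for $\Omega$ and $A$ of class $C^2$.

There is one difference in the conclusions. The formula for $q$ in (d) is stated in [6] also for $d=2$, where it gives $q=2$. The estimate in [6] requires $q<2$ in that case, and Theorem 3(iii) shows that the endpoint is false. Theorem 1 contains every other assertion of [6, Theorem 1.1].

### What is new

The main contribution is the proof of Theorem 1 in Sections 3 and 4. It compares with the proof in [6] as follows.

| Task | In [6] | Here |
|---|---|---|
| Approximate solutions | Nonlinear problems, solved by Schauder's fixed point theorem | One linear problem for each $n$ |
| Monotonicity | A Kato inequality and the maximum principle | The maximum principle |
| Energy estimate | Two nonlinear Gagliardo–Nirenberg inequalities from earlier papers, $W^{2,1}$ regularity of $u_n^{\gamma+1}$, and smallness of $b$ | Integration by parts and a shift of $P$ by a constant |
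| $u\ge c\delta$ | Sharp Green function estimates | Hopf's barrier |
| Condition (2) | Coarea formula and normal coordinates | Hardy's inequality |

The proof of Theorem 2 in Section 5 also avoids Green functions and Kato inequalities. Theorem 3, proved in Section 6, is a supplement and is not needed for the other two theorems. Its part (i) answers Open Problem 5.3 of [6], which asks whether $u\in W^{1,1}_0$ for $\gamma=2$ and what holds for $\gamma>2$.

Several ingredients are borrowed. The regularization of the nonlinearity, the test function $u^\gamma$ and the Hölder step (8) come from [2]. The use of $u\ge c\delta$ for part (b) comes from [6]. Our iteration is a variant of classical monotone iteration [10], in which the regularization is removed during the iteration, so that no nonlinear approximate problem is ever solved.

## 2. Standard tools

Fix $p=d+\gamma$, so that $p>d$ and $p>\gamma+1$. Let
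$$X=W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega).$$
This space embeds compactly in $C^1(\overline\Omega)$. Let $L=V-P-\beta\cdot\nabla$, where $V\ge0$ and $\beta$ are bounded and measurable. We use two textbook facts.

**(L1) Solvability** [4, Theorem 9.15 and Lemma 9.17]. The map $L:X\to L^p(\Omega)$ is an isomorphism, and $\|z\|_r\le C_r\|Lz\|_r$ for $z\in X$ and $1<r\le p$.

**(L2) Maximum principle** [4, Theorems 9.1 and 9.6]. Let $D\subset\Omega$ be a domain and $z\in W^{2,p}(D)\cap C(\overline D)$. If $Lz\ge0$ in $D$ and $z\ge0$ on $\partial D$, then either $z>0$ in $D$ or $z\equiv0$.

We also use Sobolev's inequality and Hardy's inequality, $\|w/\delta\|_2\le C\|\nabla w\|_2$ for $w\in H_0^1(\Omega)$. Since $\Omega$ is $C^{1,1}$, it satisfies a uniform interior ball condition and $|\Omega_\varepsilon|\le C\varepsilon$. The latter gives $\delta^\sigma\in L^1(\Omega)$ for $\sigma>-1$.

Integrals are over $\Omega$ unless otherwise indicated, and $z_\pm=\max(\pm z,0)$.

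## 3. The energy inequality

For $z\in X$ put $E(z)=\int_{\{z>0\}}z^{\gamma-1}|\nabla z|^2$. The next lemma replaces the inequality that [6] takes from [5]. It holds for $b$ of any size.

**Lemma 4.** *There is $C=C(\Omega,A,\gamma)$ such that every nonnegative $z\in X$ satisfies*
$$\int z^{\gamma+1}+E(z)\le C\int z^\gamma(-Pz)_+ .$$

*Proof.* Put $K=\|b\|_\infty^2/(2\alpha\gamma)$. For any $v\in X$ and $\varepsilon>0$, let $v_\varepsilon=v_++\varepsilon$. The function $v_\varepsilon^\gamma-\varepsilon^\gamma$ is Lipschitz and vanishes on $\partial\Omega$ and on $\{v\le0\}$. Integration by parts and Young's inequality give
$$
\begin{aligned}
\int(v_\varepsilon^\gamma-\varepsilon^\gamma)(-Pv)
&\ge\int_{\{v>0\}}\Big(\alpha\gamma\, v_\varepsilon^{\gamma-1}|\nabla v|^2-\|b\|_\infty v_\varepsilon^\gamma|\nabla v|\Big)\\
&\ge\int_{\{v>0\}}\Big(\frac{\alpha\gamma}2v_\varepsilon^{\gamma-1}|\nabla v|^2-Kv_\varepsilon^{\gamma+1}\Big).
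\end{aligned}
$$
Letting $\varepsilon\to0$ and using Fatou's lemma, we obtain
$$0\le\frac{\alpha\gamma}2E(v)\le\int v_+^\gamma\,(K-P)v\qquad\text{for all }v\in X. \tag{3}$$

Let $J=\int z^\gamma(-Pz)_+$. By (3) applied to $z$, it suffices to prove $\int z^{\gamma+1}\le CJ$. Put $\lambda=K+1$ and define $v,y\in X$ by
$$(\lambda-P)v=-Pz,\qquad -Py=\lambda v_+ .$$
Since $(\lambda-P)(z-v)=\lambda z\ge0$, (L2) gives $v\le z$. Hence, by (3),
$$\int v_+^{\gamma+1}\le\int v_+^\gamma(\lambda-P)v=\int v_+^\gamma(-Pz)\le J .$$
Since $-P(z-v)=\lambda v\le-Py$, (L2) also gives $0\le z\le v_++y$. By (L1) with $r=\gamma+1$,
$$\|z\|_{\gamma+1}\le\|v_+\|_{\gamma+1}+\|y\|_{\gamma+1}\le C\|v_+\|_{\gamma+1}\le CJ^{1/(\gamma+1)}.\qquad\square$$

## 4. Proof of Theorem 1

**Step 1. The iteration.** For $n\ge1$ and $s\ge0$, suppressing the variable $x$, set
$$g_n(s)=\frac{\min(f,1/\varepsilon_n)}{(s+\varepsilon_n)^\gamma},\qquad\varepsilon_n=(\gamma/n)^{1/(\gamma+2)} .$$
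Each $g_n$ is bounded, and
$$0\le g_n\le g_{n+1},\qquad s^\gamma g_n(s)\le f,\qquad|g_n'(s)|\le\gamma\varepsilon_n^{-\gamma-2}=n .$$
Let $u_0=0$, and let $u_n\in X$ solve the linear problem
$$n(u_n-u_{n-1})-Pu_n=g_n(u_{n-1}). \tag{4}$$
We claim that for all $n\ge1$,
$$u_n\ge u_{n-1}\ge0\qquad\text{and}\qquad-Pu_n\le g_n(u_n). \tag{5}$$
Suppose that $u_{n-1}\ge0$ and $-Pu_{n-1}\le g_n(u_{n-1})$, as is true for $n=1$. Then $u_n$ exists by (L1), and
$$(n-P)(u_n-u_{n-1})=g_n(u_{n-1})+Pu_{n-1}\ge0 .$$
So $u_n\ge u_{n-1}$ by (L2). Since $|g_n'|\le n$,
$$-Pu_n=g_n(u_{n-1})-n(u_n-u_{n-1})\le g_n(u_n)\le g_{n+1}(u_n).$$
This completes the induction.

**Step 2. The lower bound.** The function $(1-P)u_1=g_1(0)$ is nonnegative and nontrivial, so $u_1>0$ in $\Omega$ by (L2). Hopf's barrier now gives
$$u_n\ge u_1\ge c\delta\qquad(n\ge1). \tag{6}$$
We recall the argument. Let $r$ be an interior ball radius for $\Omega$, and let $m=\min_{\{\delta\ge r/2\}}u_1>0$. For a ball $B_r(y)\subset\Omega$ put $h(x)=e^{-k|x-y|^2}-e^{-kr^2}$. On the annulus $r/2<|x-y|<r$,
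$$(P-1)h\ge(\alpha r^2k^2-2k\operatorname{tr}A-1)e^{-k|x-y|^2}\ge0$$
for a large $k$ independent of $y$. Thus $u_1\ge mh$ on the annulus, by (L2). Every $x$ with $\delta(x)<r/2$ lies in such an annulus with $|x-y|=r-\delta(x)$, and then $h(x)\ge kre^{-kr^2}\delta(x)$. This proves (6).

**Step 3. Sobolev bounds.** By (5), $u_n^\gamma(-Pu_n)_+\le f$. Lemma 4 therefore gives
$$\int u_n^{\gamma+1}+\int u_n^{\gamma-1}|\nabla u_n|^2\le C\|f\|_1 . \tag{7}$$
Hence $u_n$ increases to a function $u\in L^{\gamma+1}(\Omega)$. By (6), $u\ge c\delta$, so $fu^{-\gamma}\in L^1_{loc}$.

The functions $u_n^{(\gamma+1)/2}$ vanish continuously on $\partial\Omega$, so by (7) they form a bounded sequence in $H^1_0$. Thus $w:=u^{(\gamma+1)/2}\in H_0^1$, which includes (c). If $\gamma\ge1$, then (6) and (7) bound $u_n$ in $H^1_{loc}$, which gives (a).

For $1<q<2$, Hölder's inequality gives
$$\int|\nabla u_n|^q\le E(u_n)^{q/2}\Big(\int u_n^\sigma\Big)^{1-q/2},\qquad\sigma=\frac{(1-\gamma)q}{2-q}. \tag{8}$$
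The last integral is bounded in $n$ in both remaining cases.

- If $1<\gamma<2$ and $q<2/\gamma$, then $-1<\sigma<0$, so $u_n^\sigma\le C\delta^\sigma\in L^1$.
- If $\gamma<1$, apply Sobolev's inequality to $u_n^{(\gamma+1)/2}$. For $d\ge3$ it bounds $\int u_n^\sigma$ with $\sigma=\frac{d(1+\gamma)}{d-2}$, which corresponds to $q=\frac{d(1+\gamma)}{d-1+\gamma}\in(1,2)$. For $d=2$ it does so for every $\sigma>0$, hence for every $q<2$.

In these cases $u_n$ is bounded in the reflexive space $W_0^{1,q}$. This proves (b) and (d); the exponent $q=1$ follows because $\Omega$ is bounded. In particular, for every $\gamma>0$ there is $q>1$ such that $\nabla u_n\rightharpoonup\nabla u$ in $L^q_{loc}$.

**Step 4. The equation.** By monotonicity, $\sum_n\|u_n-u_{n-1}\|_1=\|u\|_1<\infty$. Since $\sum 1/n=\infty$, there is a subsequence along which
$$n\|u_n-u_{n-1}\|_1\to0 .$$
For $\phi\in C_c^\infty(\Omega)$, equation (4) gives
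$$n\int(u_n-u_{n-1})\phi+B(u_n,\phi)=\int g_n(u_{n-1})\phi .$$
Along the subsequence, the left side tends to $B(u,\phi)$. On the right, $g_n(u_{n-1})\to fu^{-\gamma}$ a.e., and $g_n(u_{n-1})\le f(c\delta)^{-\gamma}\in L^1_{loc}$ for $n\ge2$. Dominated convergence yields $B(u,\phi)=\int fu^{-\gamma}\phi$.

**Step 5. The boundary condition.** By Hölder's inequality, the bound $|\Omega_\varepsilon|\le C\varepsilon$, and Hardy's inequality,
$$\Big(\frac1\varepsilon\int_{\Omega_\varepsilon}u\Big)^{\gamma+1}\le\frac C\varepsilon\int_{\Omega_\varepsilon}w^2\le C\varepsilon\int\frac{w^2}{\delta^2}\longrightarrow0 .$$
This is (2), and Theorem 1 is proved. $\square$

## 5. Proof of Theorem 2

We use the classical duality method for uniqueness (see, for example, [1]). The test function $\xi$ and the mollification and cutoff in Step 2 follow [6]; compare also [9].

**Step 1. The adjoint problem.** *If $0\le V\in L^\infty$, then $V-P^*:X\to L^p$ is bijective, and $(V-P^*)\phi\ge0$ implies $\phi\ge0$.*

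Let $\phi\in X$ satisfy $(V-P^*)\phi\ge0$, and let $z\in X$ solve $(V-P)z=\phi_-$. Then $z\ge0$ by (L2), and integration by parts gives
$$0\le\int z(V-P^*)\phi=\int\phi(V-P)z=-\int\phi_-^2 .$$
So $\phi\ge0$. Applied to $\pm\phi$, this also shows that $V-P^*$ is injective. For $\mu=\|\operatorname{div}b\|_\infty$, the operator $\mu-P^*$ is an isomorphism by (L1), and it differs from $V-P^*$ by a compact operator. The Fredholm alternative gives surjectivity.

In particular, there is a nonnegative $\xi\in X$ with $-P^*\xi=1$.

**Step 2. Test functions.** *Let $u$ be a distributional solution and $F=fu^{-\gamma}$. Then $F\xi\in L^1$, and*
$$-\int uP^*\phi=\int F\phi\qquad\text{whenever }\phi\in X,\ \ P^*\phi\in L^\infty,\ \ |\phi|\le\xi. \tag{9}$$

First let $\psi\in X$ have compact support, with $P^*\psi\in L^\infty$. Then $P\psi\in L^\infty$ too. For a standard mollifier $\rho_t$, the Lipschitz continuity of $A$ and Hölder's inequality give
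$$|P(\rho_t*\psi)-\rho_t*(P\psi)|\le Ct\,\rho_t*|D^2\psi|\le Ct^{1-d/p}\|D^2\psi\|_p\to0 .$$
Also $\rho_t*\psi\to\psi$ in $C^1$. Thus $P^*(\rho_t*\psi)\to P^*\psi$ boundedly and a.e., and so $-\int uP^*\psi=\int F\psi$.

Now let $\phi$ be as in (9). Choose $\eta_\varepsilon\in C_c^\infty(\Omega)$ with $0\le\eta_\varepsilon\le1$, $\eta_\varepsilon=1$ on $\Omega\setminus\Omega_\varepsilon$, and $|D^j\eta_\varepsilon|\le C\varepsilon^{-j}$ for $j=1,2$. Since $|\nabla\phi|\le C$ and $|\phi|\le C\delta$,
$$|P^*(\eta_\varepsilon\phi)-\eta_\varepsilon P^*\phi|=\big|2A\nabla\eta_\varepsilon\cdot\nabla\phi+\phi\,(P\eta_\varepsilon+2b\cdot\nabla\eta_\varepsilon)\big|\le\frac C\varepsilon\mathbf 1_{\Omega_\varepsilon}.$$
Taking $\psi=\eta_\varepsilon\phi$ and using (2), we get $\int F\eta_\varepsilon\phi\to-\int uP^*\phi$. For $\phi=\xi$, Fatou's lemma gives $\int F\xi\le\int u<\infty$. Dominated convergence then gives (9).

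**Step 3. Duality.** Let $u,\tilde u$ be distributional solutions with right-hand sides $F,\tilde F$, and let $z=u-\tilde u$. Since $s\mapsto s^{-\gamma}$ is decreasing, $F-\tilde F=-Vz$ for a measurable, a.e. finite $V\ge0$. Put $V_k=\min(V,k)$, and let $\phi_k\in X$ solve
$$(V_k-P^*)\phi_k=\operatorname{sgn}z .$$
Then $P^*\phi_k\in L^\infty$. Also $(V_k-P^*)(\xi\pm\phi_k)=V_k\xi+1\pm\operatorname{sgn}z\ge0$, so $|\phi_k|\le\xi$ by Step 1. Applying (9) to both solutions,
$$\int|z|=\int z(V_k-P^*)\phi_k=\int(V_k-V)z\phi_k\le\int_{\{V>k\}}|F-\tilde F|\,\xi .$$
The right side tends to $0$ as $k\to\infty$, by Step 2. Hence $u=\tilde u$. $\square$

## 6. Proof of Theorem 3

**(i)** We have $u\in H^1_{loc}$ and $u\ge c\delta$. By mollification, $B(u,\phi)\ge0$ for every nonnegative $\phi\in H^1$ with compact support in $\Omega$. Use Moser's test function [8], namely $\phi=\eta^2/u$ with $\eta\in C_c^\infty(\Omega)$. With $\ell=\log u$ this gives
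$$\alpha\int\eta^2|\nabla\ell|^2\le\int\big(2\eta A\nabla\ell\cdot\nabla\eta+\eta^2\,b\cdot\nabla\ell\big),$$
so $\|\eta\nabla\ell\|_2\le C\|\eta\|_{H^1}$. By Fatou's lemma this bound extends to all $\eta\in H_0^1$. In particular it holds for $\eta=\delta^s$ with any $s>1/2$.

Put $\theta=\frac{\gamma-1}{\gamma+1}$, and recall that $w=u^{(\gamma+1)/2}\in H^1_0$. By the chain rule and Hölder's inequality,
$$\delta^{s\theta}|\nabla u|=C_\gamma\,|\nabla w|^{1-\theta}\,|\delta^s\nabla\ell|^\theta\in L^2(\Omega).$$
By Hölder's inequality again, $\nabla u\in L^q$ whenever $2s\theta q<2-q$. Some $s>1/2$ satisfies this as soon as $q<2/(1+\theta)=1+1/\gamma$.

Finally, $(u-\varepsilon)_+$ is a Lipschitz function of $w$ that vanishes at $w=0$, so it lies in $H_0^1$. It converges to $u$ in $W^{1,q}$ as $\varepsilon\to0$. Hence $u\in W_0^{1,q}$.

**The examples.** Let $\Omega$ be the unit ball and $P=\Delta$. Then $b=0$, so all hypotheses of [6] on the domain and the operator hold. Put $t=\log(1/|x|)$ if $d=2$, and $t=|x|^{2-d}-1$ if $d\ge3$. This function is harmonic away from the origin, and near $\partial\Omega$ we have $t\approx\delta$ and $|\nabla t|\approx1$.

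For a positive concave function $U$ on $(0,\infty)$ with $U(0^+)=0$, set
$$u=U(t),\qquad f=u^\gamma(-\Delta u)=U(t)^\gamma\,|U''(t)|\,|\nabla t|^2 .$$
Condition (2) holds because $u$ vanishes continuously on $\partial\Omega$. In each case below $f\in L^1$ and $u$ is a weak solution of (1). By Theorem 2 it is then the only solution.

**(ii)** Let $\gamma>1$. Choose $U$ smooth and concave on $(0,\infty)$, constant for $t\ge1$, and with
$$U'(t)=\big(t\log(1/t)\big)^{-\gamma/(\gamma+1)}\quad\text{for small }t .$$
Then $u$ is smooth in $\Omega$. For small $t$ we have $U\le(\gamma+1)tU'$ and $|U''|\le U'/t$. Therefore
$$f\le Ct^{\gamma-1}(U')^{\gamma+1}=\frac{C}{t\log^\gamma(1/t)}$$
near $\partial\Omega$, and $f\in L^1$. However, $|\nabla u|^{1+1/\gamma}\approx1/(t\log(1/t))$ is not integrable there.

**(iii)** Let $d=2$, $\gamma<1$ and $U(t)=\sqrt{1+t}-1$. Both $\nabla u$ and the pointwise Laplacian of $u$ are integrable. The flux of $\nabla u$ through the circle $|x|=r$ has modulus $2\pi U'(\log(1/r))$, which tends to $0$ as $r\to0$. So the weak equation holds across the origin. In polar coordinates,
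$$\int f\le\frac\pi2\int_0^\infty(1+t)^{(\gamma-3)/2}\,dt<\infty,\qquad\int|\nabla u|^2=\frac\pi2\int_0^\infty\frac{dt}{1+t}=\infty.\qquad\square$$
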